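\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hS}{\widehat S}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Quivers with potentials associated to triangulated surfaces in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\ge2$ we study an explicit potential on the Fock--Goncharov quiver of type $\mathrm{PGL}_m$ of an ideal triangulation without self-folded triangles. It depends on $m-1$ scalars at each puncture, and for $m=2$ it is the potential of Labardini-Fragoso. For every surface other than a closed sphere, and over any field, we prove that flips induce sequences of QP-mutations, that the Jacobian algebra is finite-dimensional exactly when no sum of consecutive scalars at a puncture vanishes, and that the potential is then non-degenerate. The condition is also necessary for non-degeneracy, unless the surface is closed with one puncture. For $m\ge3$ these potentials are usually not rigid, and the proof relies on a graded weakening of rigidity.
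\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two constructions are the starting point of this paper. In \cite{LF1}, Labardini-Fragoso attached a quiver with potential (QP) to each ideal triangulation of a surface with marked points and showed that flips induce QP-mutations. He also proved that, in the presence of boundary, these QPs are rigid, hence non-degenerate, and have finite-dimensional Jacobian algebras. In \cite{FG}, Fock and Goncharov attached to a triangulation a quiver for every $m\ge2$, which describes cluster coordinates on the space of framed $\mathrm{PGL}_m$-local systems. The quiver of \cite{LF1} is the case $m=2$.

We extend the results of \cite{LF1} on flips, non-degeneracy and finite dimension to every $m$, with or without boundary. Around each puncture $p$ the Fock--Goncharov quiver has $m-1$ concentric cycles $L_{p,c}$. Our potential is
\[
\sum(\text{white faces})-\sum(\text{black faces})+\sum_{p}\sum_{c=1}^{m-1}x_{p,c}L_{p,c}.
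\]
Call the tuple $x$ \emph{regular} if $x_{p,i}+x_{p,i+1}+\dots+x_{p,j}\ne0$ for all $p$ and all $i\le j$. For triangulations without self-folded triangles of any surface other than a closed sphere, we prove the following over an arbitrary field.
\begin{itemize}
\item A flip induces a sequence of $\binom{m+1}{3}$ QP-mutations and leaves $x$ unchanged (Theorem \ref{flip}).
\item The Jacobian algebra is finite-dimensional if and only if $x$ is regular (Theorem \ref{main}).
\item If $x$ is regular, the QP is non-degenerate. The converse holds unless the surface is closed with exactly one puncture (Theorem \ref{main}).
\end{itemize}
For closed spheres we prove the last two statements when all punctures have valence at least $3$. We do not treat flips on closed spheres.

The route of \cite{LF1} to non-degeneracy is not available here: for $m\ge3$, one puncture of valence at least $3$ already prevents rigidity (Proposition \ref{nonrigid}). We replace rigidity by a weaker property, which only restricts the degrees of the cycles that survive in the deformation space. The degrees lie in the fundamental group of a circle bundle over the surface.

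The paper is organized as follows. Section \ref{sec:back} recalls what we need about QPs and proves the graded criterion for non-degeneracy. Section \ref{sec:qp} defines the potential, describes paths as flows of $m$ particles along a circle, and proves the theorem on flips. Section \ref{sec:main} deals with finite dimension and non-degeneracy.

The case $m=2$ has been thoroughly studied since \cite{LF1}. For closed surfaces, non-degeneracy was obtained in \cite{LF4,GLS} and finite dimension in \cite{La,TV}; uniqueness of the potential is treated in \cite{GLS,GLM}. For $m\ge3$, the alternating sum of the faces is Goncharov's canonical potential, which is compatible with flips \cite{Go}. Potentials involving the cycles $L_{p,c}$ were introduced by Abrikosov \cite{Ab} under the name \emph{primitive}. For $\mathrm{PGL}_3$ he classified potentials subject to certain linear inequalities, and Smith \cite{Sm} related potentials on these quivers to Fukaya categories. Categorifications for surfaces with boundary are constructed in \cite{Ch}, and we claim no novelty when there are no punctures. Over an uncountable field, non-degenerate potentials exist by a genericity argument \cite{DWZ}, and on most surfaces they have finite-dimensional Jacobian algebras by \cite{GS,BDP}. That argument exhibits no potential. To our knowledge, neither non-degeneracy nor finite dimension had been proved for an explicit potential on general punctured surfaces with $m\ge3$.

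Several tools are adapted from earlier work. Theorem \ref{criterion} is modelled on a criterion of de Thanhoffer de V\"olcsey and Van den Bergh \cite{VV} for $\mathbb Z$-graded $3$-Calabi--Yau algebras, and uses graded mutation as in \cite{VV,AO}. Lemma \ref{flow} is a form of the consistency of dimer algebras on a disc, cf.\ \cite{BKM}. Lemma \ref{split} generalizes the vanishing of zigzag paths in \cite{La}. The algebra in Lemma \ref{nilp} is a quotient of a centrally extended preprojective algebra of Etingof and Rains \cite{ER}. The decomposition of a flip into mutations is that of \cite{FG,Go}.

\section{Background on quivers with potentials}\label{sec:back}

\subsection{Mutation and restriction}\label{facts}

We follow \cite{DWZ} and \cite[Section 2]{LF1}. The base field $K$ is arbitrary, quivers have no loops, and paths are composed as functions. Cycles have positive length, and potentials are taken up to cyclical equivalence. The Jacobian ideal $J(S)$ is the closed ideal of the complete path algebra generated by the cyclic derivatives $\partial_aS$.

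Every QP is right-equivalent to the direct sum of a trivial QP and a reduced QP, and the latter is unique up to right-equivalence \cite[Theorem 4.6]{DWZ}. If no $2$-cycle passes through the vertex $k$, the premutation at $k$ has potential
\[
\widetilde S=[S]+\sum b^*a^*[ab],
\]
where $ab$ runs over the paths of length two with middle vertex $k$. Its reduced part is the mutation $\mu_k$. It depends only on the right-equivalence class of the reduced part of the original QP. A QP is \emph{non-degenerate} if it and all its iterated mutations are $2$-acyclic. We use three further facts.
\begin{enumerate}
\item Finite dimension of the Jacobian algebra is invariant under reduction and mutation \cite[Proposition 4.5, Corollary 6.6]{DWZ}.
\item Restriction to a set of vertices commutes with reduction and with mutation at those vertices. It preserves non-degeneracy and finite dimension \cite[Lemma 20, Proposition 21, Corollary 22]{LF1}, \cite[Proposition 8.9]{DWZ}.
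\item Reduction and mutation commute with extension of $K$. Hence non-degeneracy and finite dimension can be tested over any extension field.
\end{enumerate}

\subsection{A graded criterion for non-degeneracy}

Let $N(S)$ be the closed span, in the space of potentials modulo cyclical equivalence, of the elements $u\,\partial_aS$ with $u$ a path parallel to the arrow $a$. It consists of the classes of the potentials in $J(S)$, so it is preserved by right-equivalences. A cycle is \emph{null} if it lies in $N(S)$.

\begin{definition}
Let $z$ be a central element of a group $G$. A \emph{grading} of $(Q,S)$ is a map $\deg\colon Q_1\to G$, extended multiplicatively to paths, such that all terms of $S$ have degree $z$. The graded QP is \emph{$d$-rigid} if every cycle whose degree is not in $\{z,z^2,\dots,z^d\}$ is null.
\end{definition}

Rotating a cycle conjugates its degree, so the condition is invariant under rotation. Rigidity is the case $d=0$.

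\begin{theorem}\label{criterion}
If $(Q,S)$ is $d$-rigid and the order of $z$ is infinite or at least $2d$, then the reduced part of $(Q,S)$ is non-degenerate.
\end{theorem}

\begin{proof}
It suffices to show that reduction and premutation preserve $d$-rigidity, and that a reduced $d$-rigid QP is $2$-acyclic.

\emph{Reduction.} The quadratic part of $S$ pairs arrows of degree $h$ with opposite arrows of degree $zh^{-1}$. So a homogeneous change of basis brings it to the form $\sum a_jb_j$. The substitutions in the proof of the splitting theorem then preserve degrees. Hence $(Q,S)$ splits by a homogeneous right-equivalence, and this preserves $d$-rigidity. Setting the arrows of the trivial summand to zero sends null cycles to null cycles, so the reduced summand is $d$-rigid.

\emph{Premutation.} Put $\deg[ab]=\deg a\deg b$, $\deg a^*=(\deg a)^{-1}$ and $\deg b^*=z(\deg b)^{-1}$. This is a grading of $\widetilde S$. Rotate a cycle of the new quiver so that it does not start at $k$. Modulo $J(\widetilde S)$, each factor $b^*a^*$ can be replaced by $-\partial_{[ab]}[S]$. The cycle thus becomes a convergent combination of cycles $[\gamma]$, where the $\gamma$ are cycles of $Q$ of the same degree.

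It remains to check that $[u\,\partial_aS]\in N(\widetilde S)$ for $u$ parallel to $a$. This is clear if $a$ is not incident to $k$. If $a$ starts at $k$, write $u=u'a'$ with $a'$ an arrow. Then
\[
[u\,\partial_aS]=\sum_b[u'][a'b]\,\partial_{[ab]}[S]\equiv-\sum_b[u'][a'b]b^*a^*=-[u'](\partial_{a'^*}\widetilde S)a^*\equiv0 .
\]
Arrows ending at $k$ are treated symmetrically.

\emph{Absence of $2$-cycles.} Suppose that $(Q,S)$ is reduced and has a $2$-cycle on the vertices $i,j$. Let $2n$ be the least length of a term of $S$ supported on $\{i,j\}$, so that $2\le n\le\infty$. Restricting to $\{i,j\}$ shows that no cycle on these vertices of length less than $2n$ is null. In particular $d\ge1$, and each such $2$-cycle has degree $z^a$ with $1\le a\le d$.

For a product of $l$ such $2$-cycles based at $i$, let $A\ge l$ be the sum of their exponents. We claim that $A\le d$ when $l<n$. By induction on $l$ we have $A\le2d$. Moreover $z^A\in\{z,\dots,z^d\}$, and $z,\dots,z^{2d}$ are distinct, which proves the claim. Hence $n$ is finite, and a term of $S$ of length $2n$ on $\{i,j\}$ has $2\le A\le2d$. Its degree is $z^A=z$, a contradiction.
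\end{proof}

\section{The QP of a triangulation in rank $m$}\label{sec:qp}

\subsection{The definition}

Let $(\Sigma,M)$ be a bordered surface with marked points in the sense of \cite[Definition 2]{LF1}, with genus $g$ and set of punctures $P$. In particular, a closed sphere has at least five punctures, and the once-punctured monogon is excluded. The valence $\val(p)$ is the number of corners of triangles at $p$. \emph{Throughout, triangulations have no self-folded triangles.} Equivalently, all punctures have valence at least $2$.

Fix $m\ge2$ and a triangulation $\tau$. Consider a triangle with corners $p,q,r$ in counterclockwise order; we regard the corners as distinct even if they are the same marked point. Its \emph{lattice points} are the sums $v=v(p)p+v(q)q+v(r)r$ with non-negative integer coefficients of sum $m$. We draw them using barycentric coordinates and think of them as configurations of $m$ particles on the corners.

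If $v(p)\ge1$, draw an arrow $v\to v-p+q$. It \emph{moves a particle} $p\to q$, and we call $r$ its \emph{spectator} and $v(r)$ its \emph{count}. Do the same for $q\to r$ and $r\to p$. Gluing the triangles identifies the lattice points on common sides, but we do not identify arrows. The resulting quiver $Q^+(\tau)$ has the following \emph{faces}, where $|b|$ is the sum of the coefficients of $b$:
\begin{itemize}
\item \emph{black} triangles $\{b+p,b+q,b+r\}$ with $|b|=m-1$, oriented counterclockwise;
\item \emph{white} triangles $\{b+p+q,b+q+r,b+r+p\}$ with $|b|=m-2$, oriented clockwise;
\item \emph{white} bigons, formed by two opposite arrows along an arc of $\tau$.
\end{itemize}
Each arrow not on $\partial\Sigma$ lies on one black and one white face.

For $p\in P$ and $1\le c\le m-1$, the arrows of count $c$ whose spectator is a corner at $p$ form a cycle running counterclockwise around $p$. We call it the \emph{ring} $L_{p,c}$. An arrow lies on at most one ring.

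Let $\hQ(\tau)$ be obtained from $Q^+(\tau)$ by deleting the marked points and the vertices on $\partial\Sigma$. A path through a deleted vertex is read as $0$. Cancelling the $2$-cycles of $\hQ(\tau)$ gives the Fock--Goncharov quiver without its frozen vertices.

\begin{definition}
For scalars $x=(x_{p,c})$ in $K$, put
\[
S_0(\tau)=\sum(\text{white faces})-\sum(\text{black faces}),\qquad
\hS(\tau,x)=S_0(\tau)+\sum_{p,c}x_{p,c}L_{p,c}.
\]
We write $\mathcal Q_m(\tau,x)$ for the reduced part of $(\hQ(\tau),\hS(\tau,x))$. The tuple $x$ is \emph{regular} if $x_{p,i}+\dots+x_{p,j}\neq0$ for all $p\in P$ and $1\le i\le j\le m-1$.
\end{definition}

\begin{example}
For $m=2$, all black faces and bigons pass through marked points. So $\mathcal Q_2(\tau,x)$ is the QP of \cite[Definition 23]{LF1}, and regularity is the condition $x_p\ne0$ imposed there. For $m=3$, regularity means $x_{p,1}x_{p,2}(x_{p,1}+x_{p,2})\neq0$. The choice $x_{p,c}=1$ is regular whenever the characteristic is $0$ or at least $m$.
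\end{example}

The next lemma is a variant of \cite[Lemma 29]{LF1}.

\begin{lemma}\label{close}
If $\partial\Sigma\ne\emptyset$, then $\tau$ extends to a triangulation $\tau'$ of a closed surface of positive genus such that $\mathcal Q_m(\tau,x)$ is a restriction of $\mathcal Q_m(\tau',x')$, for every extension $x'$ of $x$.
\end{lemma}

\begin{proof}
To each boundary component glue a triangulated unpunctured one-holed torus with matching marked points. Restrict to the vertices in the interior of $\Sigma$. The rings around the new punctures meet $\partial\Sigma$, so they restrict to $0$.
\end{proof}

\subsection{Paths in a polygon}

Let $H$ be a triangulated polygon inscribed in a circle. We work in the full quiver $Q^+(H)$. We write $(p,q)$ for the open counterclockwise arc from $p$ to $q$, and $v(I)$ for the number of particles of $v$ in a set $I$. The support $\supp v$ is the set of occupied corners. It spans a corner, an edge or a triangle of $H$.

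The \emph{flow} of an arrow moving a particle $p\to q$ is the indicator function of $(p,q)$. The flow of a path is the sum of the flows of its arrows. Every face has constant flow $1$. The flow $F$ of a path from $v$ to $w$ is constant between consecutive corners, and its jumps are
\begin{equation}\label{jump}
F(p^+)-F(p^-)=v(p)-w(p).
\end{equation}
A \emph{move at $\alpha$} replaces, inside a path, the complement of the arrow $\alpha$ in one of its two faces by its complement in the other. Paths related by a sequence of moves are \emph{equivalent}. They have the same flow.

\begin{lemma}\label{flow}
Let $F$ be a non-negative integer-valued function that is constant between consecutive corners and satisfies \eqref{jump}. Then there is a path from $v$ to $w$ with flow $F$, and any two such paths are equivalent.
\end{lemma}

\begin{proof}
We use induction on the sum of the values of $F$. The case $F=0$ is clear, so let $F\neq0$. Call an arrow out of $v$ \emph{available} if its flow is at most $F$. By induction, an available arrow begins exactly one equivalence class of paths to $w$ with flow $F$. Call two available arrows \emph{linked} if these classes agree. We must show that an available arrow exists and that any two are linked.

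We name arrows by the particle they move. There are two basic links.
\begin{enumerate}
\item[(a)] Suppose that an available arrow $p\to q$ runs along the edge $pq$, and that $H$ has a triangle $pyq$ with $y\in(p,q)$. One move turns the arrow into the path $p\to y\to q$. So it is linked to $p\to y$.
\item[(b)] Suppose that $p\to q$ and $q\to r$ are available and belong to the same triangle. Their flows are disjoint, so they can be performed in either order with total flow at most $F$. The two orders differ by a move, so the arrows are linked.
\end{enumerate}
Note also that $F$ is non-increasing between consecutive points of $\supp v$.

Let $\supp v=\{p\}$. Then $F(p^+)>0$, so the arrow along the side of $H$ leaving $p$ is available. By (a), every available arrow is linked to it.

Let $\supp v=\{p,q,r\}$. Any two available arrows are linked by (b). If none is available, then $F(p^-)=F(q^-)=F(r^-)=0$. Then $w$ has $v(p)$, $v(q)$, $v(r)$ particles in $[p,q)$, $[q,r)$, $[r,p)$ respectively. Since edges of $H$ do not cross, this forces $w=v$ and $F=0$, a contradiction.

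Let $\supp v=\{p,q\}$. We may assume $\supp w\subseteq[p,q]$, so that $F$ has a constant value $a$ on $(q,p)$. The arrows out of $v$ are $p\to q$ and $q\to r$, in the triangle with $r\in(q,p)$, and $q\to p$ and $p\to y$, in the triangle with $y\in(p,q)$. One of these triangles may be absent.

If $a>0$, all arrows leaving $q$ are available. If $a=0$, none is, and we have $F(p^+)>0$ and $w(q)>0$. Then $\supp w$ misses $(p,y)$, so $p\to y$ is available; if its triangle is absent, $p\to q$ is available. By (a), available arrows leaving the same corner are linked. Finally, suppose that arrows leaving both corners are available. Then (b) links $q\to p$ to $p\to y$, or, if their triangle is absent, $p\to q$ to $q\to r$.
\end{proof}

\begin{lemma}\label{traffic}
A path from $v$ to $w$ with flow $F$ is equivalent to a path through a corner of $H$ in each of the following cases:
\begin{enumerate}
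\item $F(p^-)+v(p)\ge m$ for some corner $p$;
\item $\supp v\cap\supp w=\emptyset$;
\item $p$ lies in both supports and, counterclockwise from $p$, all other points of $\supp w$ strictly precede all other points of $\supp v$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), put $F_1(y)=v((p,y))$. This function satisfies \eqref{jump} from $v$ to the corner $mp$, and
\[
F(y)=F(p^-)+v(p)+F_1(y)-w([p,y))\ge F_1(y).
\]
Apply Lemma \ref{flow} to $F_1$, to $F-F_1$ and to $F$. In case (2), the supports lie in disjoint arcs, and (1) holds at the first point of $\supp w$ after $\supp v$. In case (3) we have $F(p^-)\ge m-v(p)$, so (1) holds again.
\end{proof}

\subsection{Gradings and cycles}\label{closed}

In this subsection $\Sigma$ is closed. We abbreviate $\hQ=\hQ(\tau)$, $S_0=S_0(\tau)$, $\hS=\hS(\tau,x)$ and $J=J(\hS)$.

Lift $\tau$ to the universal cover of $\Sigma\setminus P$, drawn as a triangulated disc with vertices on the boundary circle. The dual graph is a tree. Finitely many lifted paths always lie in a common polygon $H$, so flows and Lemmas \ref{flow} and \ref{traffic} apply to them.

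The neighbours of a lifted puncture $p$ form a sequence $(q_i)_{i\in\mathbb Z}$, ordered counterclockwise from $p$. The stabilizer of $p$ is generated by the deck transformation $T_p$ with $T_pq_i=q_{i+\val(p)}$. A ring around $p$ lifts to a path from $v$ to $T_pv$ whose flow vanishes on both sides of $p$.

For an edge $pq$, put $v_c=cp+(m-c)q$. Let $U\colon v_c\to v_{c-1}$ and $D\colon v_c\to v_{c+1}$ be the arrows along this edge. Let $L_c$ be the ring around $p$ based at $v_c$, and let $t_c=DU$ be the bigon from $v_c$ to $v_{c-1}$ and back. Adding up flows gives:
\begin{equation}\label{comm}
\text{the lifts of $UL_c$ and $L_{c-1}U$ have the same flow, as do those of $DL_c$ and $L_{c+1}D$.}
\end{equation}
Here all indices lie between $1$ and $m-1$. Each of these flows vanishes on one side of $p$.

Put
\[
e=(m-1)|P|+m(2g-2)>0,\qquad \varepsilon=e/|P|.
\]
Let $G$ be the fundamental group of the oriented circle bundle over $\Sigma$ with Euler number $-e$, and let $z$ be the class of the fibre. Then $z$ is central. Its order is infinite if $g\ge1$ and equals $e$ if $g=0$.

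A \emph{good grading} assigns to each arrow of $\hQ$ a bidegree $(\deg,\wt)\in G\times\mathbb R$, so that every face has bidegree $(z,1)$ and every ring has bidegree $(z,1+\varepsilon)$. Weights of arrows may be negative. However, the weight of a path is at most a constant times its length. Thus \emph{elements whose terms have weights tending to $+\infty$ tend to $0$}. All limits below exist for this reason.

Any bigrading in which the faces have bidegree $(z,1)$ extends to $Q^+(H)$ with the same property. Indeed, the faces at a corner of $H$ form a chain in which consecutive members share an arrow, so the missing bidegrees can be chosen one after another. Moves preserve the extended bidegree. By Lemma \ref{flow}, paths with the same endpoints and flow therefore have the same bidegree.

\begin{lemma}\label{grading}
Good gradings exist.
\end{lemma}

\begin{proof}
The graph $\hQ$ cuts $\Sigma$ into discs: its faces, and the $|P|$ discs bounded by the rings $L_{p,m-1}$. Per triangle of $\tau$, the quiver $Q^+(\tau)$ has $\binom{m+1}{2}$ black triangles, $\binom m2$ white triangles and $3m/2$ bigons. Equally many black and white faces contain a marked point, and $\tau$ has $4g-4+2|P|$ triangles. So in $\hQ$ the white faces outnumber the black ones by $m(2g-2+|P|)=e+|P|$.

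Consider the $2$-cochain with value $1$ on black faces, $-1$ on white faces and $1+\varepsilon$ on the punctured discs. Its total is $0$, so it is the coboundary of a $1$-cochain $\wt$.

Replacing $1+\varepsilon$ by $1$ gives an integral cochain with total $-e$. It represents the Euler class, so it is the obstruction cochain of a section of the bundle over the graph $\hQ$. Let $\deg\alpha$ be the class of this section over $\alpha$, closed up along a spanning tree.

The faces and the rings $L_{p,m-1}$ now have the required bidegrees. The other rings have them by \eqref{comm}.
\end{proof}

Fix any good grading.

\begin{lemma}\label{rewrite}
Let $\gamma,\gamma'$ be paths in $Q^+(H)$ from $v$ to $w$ with the same flow $F$, where $v$ and $w$ are not corners. In the path algebra of $\hQ$, the difference $\gamma-\gamma'$ is a finite sum of terms $\pm u(\partial_\alpha S_0)u'$ having the bidegree of $\gamma$.

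Modulo $J$, it is a finite combination of paths of degree $\deg\gamma$ and weight $\wt\gamma+\varepsilon$. Each of these lifts to a path from $v$ to $T_sw$, for some corner $s$ of $H$ with $F(s^-)>0$ and $F(s^+)>0$.
\end{lemma}

\begin{proof}
Join $\gamma$ to $\gamma'$ by moves. A move at $\alpha$ contributes $0$ or $\pm u(\partial_\alpha S_0)u'$. If $\alpha$ has count $0$, then $\partial_\alpha S_0\in J$. Otherwise $\alpha$ lies on one ring $L$, around its spectator $s$, and $\partial_\alpha S_0$ is congruent to a multiple of $\partial_\alpha L$. The path $\partial_\alpha L$ has the same degree as $\partial_\alpha S_0$ and has weight larger by $\varepsilon$. Its lift ends at the $T_s$-translate of the tail of $\alpha$. Finally, the complement of $\alpha$ in a face has flow $1$ on both sides of $s$.
\end{proof}

\begin{lemma}\label{cycles}
Every cycle of $\hQ$ has a rotation whose lift is equivalent to one of the following:
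\begin{enumerate}
\item a path through a marked point;
\item a power $t^E$ of a face, with $1\le E\le m-2$;
\item a path $t_c^EL_c^k$ with $E\ge0$ and $k\ge1$, for some edge $pq$ and some $c$.
\end{enumerate}
With $k=0$ in case (2), the cycles in (2) and (3) have bidegree $(z^{E+k},E+k+k\varepsilon)$.
\end{lemma}

\begin{proof}
Let the lift run from $v$ to $\delta v$, where $\delta$ is a deck transformation. If $\delta=1$, the flow is a constant $E\ge1$, so the lift is equivalent to $t^E$ for a face $t$ at $v$. For $E\ge m-1$, Lemma \ref{traffic}(1) applies.

If $\delta\ne1$, it acts freely on the dual tree, so it translates along an axis. Let $pq$ be an edge crossed by the axis. The concatenation of the $\delta$-translates of the lift crosses $pq$. After a rotation we may therefore assume $v=v_c$.

If $pq$ and its translate are disjoint, use Lemma \ref{traffic}(2). Otherwise they share an endpoint, say $p$, and the triangles between them form a fan at $p$. So $p$ lies on the same side of the axis in both edges. Hence $\delta p=p$ and $\delta=T_p^k$.

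For $k<0$, use Lemma \ref{traffic}(3). For $k>0$, the flow differs from that of $L_c^k$ by a constant $E$. We have $E\ge0$ because the flow of $L_c^k$ vanishes near $p$. This gives case (3).
\end{proof}

\subsection{Flips}

\begin{theorem}\label{flip}
Suppose that $\Sigma$ is not a closed sphere, and let $\tau,\sigma$ be triangulations related by a flip. For every $x$, a sequence of $\binom{m+1}{3}$ mutations at vertices inside the quadrilateral of the flip takes $\mathcal Q_m(\tau,x)$ to a QP right-equivalent to $\mathcal Q_m(\sigma,x)$.
\end{theorem}

\begin{proof}
By Lemma \ref{close} we may assume that $\Sigma$ is closed and $g\ge1$. Let the quadrilateral have corners $p_1,\dots,p_4$ in counterclockwise order, with diagonals $p_1p_3\in\tau$ and $p_2p_4\in\sigma$.

\emph{Step 1: the intermediate quivers.} Consider the tetrahedron $\{\sum y_ip_i: y_i\ge0,\ \sum y_i=m\}$, projected onto the quadrilateral along $p_2+p_4-p_1-p_3$. Its two lower faces are the triangles of $\tau$, and its two upper faces are those of $\sigma$. The planes $y_i\in\mathbb Z$ cut it into cells of three kinds:
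\begin{itemize}
\item tetrahedra $\{b+p_i\}$, whose faces are black triangles;
\item inverted tetrahedra $\{b+p_i+p_j+p_l\}$, whose faces are white triangles;
\item octahedra $\{b+p_i+p_j\}$ with $|b|=m-2$, of which there are $\binom{m+1}{3}$.
\end{itemize}
Sweep from the lower faces to the upper ones, one cell at a time, in increasing order of $y_2+y_4$ at the centres of the cells.

At each stage we see a tiling of the quadrilateral by black and white triangles. Orient them counterclockwise and clockwise respectively. Adjacent triangles of different colours share an arrow. Between adjacent triangles of the same colour we place a bigon of the other colour. Each arrow moves one particle, and each face has flow $1$. We put this quiver in place of the corresponding part of $Q^+(\tau)$ and delete the marked points.

Crossing a tetrahedron of either kind removes a bigon, merging its two neighbouring faces, and then inserts a bigon along the other diagonal.

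Crossing an octahedron replaces $k=b+p_1+p_3$ by $b+p_2+p_4$. The vertex $k$ lies on four triangles of alternating colours. It has arrows from $b+p_1+p_2$ and $b+p_3+p_4$, and to $b+p_2+p_3$ and $b+p_1+p_4$. Premutation at $k$ turns each of the four triangles into a bigon and adds next to it a triangle of the other colour. Wherever two bigons have become adjacent, we remove one. The result is the quiver of the next tiling.

Adjacent sides of the quadrilateral are distinct arcs, because they bound a triangle of $\tau$ or $\sigma$. Points on opposite sides are never joined by an arrow, and they cannot be an in-neighbour and an out-neighbour of $k$. So no loop appears, and no $2$-cycle passes through $k$.

\emph{Step 2: the intermediate potentials.} Start with a good grading of $\hQ(\tau)$. We show that at every stage the faces have bidegree $(z,1)$ and the potential can be taken of the form
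\begin{equation}\label{form}
S_0+\sum x_{p,c}L'_{p,c}+R.
\end{equation}
Here $S_0$ is the sum of the white faces minus the sum of the black faces, and each $L'_{p,c}$ is a cycle of bidegree $(z,1+\varepsilon)$. The terms of $R$ have degree $z$ and weight at least $1+2\varepsilon$, and only finitely many of them have weight below any given bound.

For a premutation, grade the new arrows as in the proof of Theorem \ref{criterion}, with $(z,1)$ in place of $z$. Number the arrows at $k$ so that $a_1b_1$ and $a_2b_2$ lie on white faces. Changing the signs of $a_1^*$ and $b_2^*$ gives the four new triangles the signs of their colours. The cycles $L'$ become $[L']$, and the form \eqref{form} is preserved.

Now consider the removal of a bigon $\alpha\beta$ with neighbouring faces $\alpha u$ and $v\beta$. If the bigon contains a marked point, nothing changes. Otherwise at most one of $u,v$ passes through a marked point, and it is then read as $0$. Up to a common sign, the three faces contribute
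\[
\alpha\beta-\alpha u-v\beta=(\alpha-v)(\beta-u)-vu,
\]
and $-vu$ is the merged face with its correct sign. The homogeneous substitution $\alpha\mapsto\alpha+v$, $\beta\mapsto\beta+u$ gives $\pm\alpha\beta+W+Y$. Here $W$ has the form \eqref{form} on the smaller quiver, its cycles $L'$ being obtained by replacing $\alpha$ by $v$ and $\beta$ by $u$. The terms of $Y$ involve $\alpha$ or $\beta$ and have weight at least $1+\varepsilon$.

Write $Y=\alpha A+B\beta$ and substitute $\alpha\mapsto\alpha\mp B$, $\beta\mapsto\beta\mp A$. A substitution that adds terms of larger weight is an automorphism, since its linear part is unipotent. This one replaces $Y$ by terms of degree $z$ whose least weight is larger by at least $\varepsilon$. Move those not involving $\alpha,\beta$ into $R$, and repeat. In the limit $\pm\alpha\beta$ splits off as a trivial summand, and the rest has the form \eqref{form}.

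To insert a bigon, add the trivial summand $\pm\alpha\beta$ and substitute $\alpha\mapsto\alpha-v$, $\beta\mapsto\beta-u$. The new arrows get the bidegrees dictated by the faces, and $L'$ and $R$ do not change.

\emph{Step 3: the rings.} A ring of $\tau$ crosses the quadrilateral in segments. Each segment has $y_l=c$ for some $l$, and its flow vanishes on both sides of $p_l$. The replacements $ab\mapsto[ab]$, $\alpha\mapsto v$ and $\beta\mapsto u$ preserve endpoints and flows. So each segment keeps these properties, and in particular never meets a marked point. In $Q^+(\sigma)$, the only such path with the given endpoints is a segment of a ring.

At the last stage, therefore, $L'_{p,c}$ is the ring $L_{p,c}$ of $\sigma$. The grading is good, and the potential is $\hS(\sigma,x)+R$.

\emph{Step 4: removing $R$.} Since $z$ has infinite order, a cycle in case (2) or (3) of Lemma \ref{cycles} that has degree $z$ has weight $1$ or $1+\varepsilon$. So all terms of $R$ fall under case (1).

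Let $\lambda\ge1+2\varepsilon$ be the least weight in $R$. By Lemma \ref{rewrite}, the terms of $R$ of weight less than $\lambda+\varepsilon$ add up to $\sum_\alpha u_\alpha\partial_\alpha S_0$. Here $u_\alpha$ is a finite combination of paths parallel to $\alpha$, of degree $\deg\alpha$ and weight at least $\wt\alpha+\lambda-1$. The substitution $\alpha\mapsto\alpha-u_\alpha$ cancels these terms. The terms it creates have degree $z$ and weight at least $\min(2\lambda-1,\lambda+\varepsilon)=\lambda+\varepsilon$. Repeating this and passing to the limit gives a right-equivalence with $\hS(\sigma,x)$.

Only the premutations have changed the reduced part, and there was one for each octahedron.
\end{proof}

\section{Regular scalars: non-degeneracy and finite dimension}\label{sec:main}

\begin{theorem}\label{main}
Let $m\ge2$ and let $\tau$ be a triangulation of $(\Sigma,M)$ without self-folded triangles. If $\Sigma$ is a closed sphere, assume that all punctures have valence at least $3$ and that $(m,|P|)\ne(2,5)$.
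\begin{enumerate}
\item The Jacobian algebra of $\mathcal Q_m(\tau,x)$ is finite-dimensional if and only if $x$ is regular.
\item If $x$ is regular, then $\mathcal Q_m(\tau,x)$ is non-degenerate. In particular, its quiver is the Fock--Goncharov quiver.
\item If $\mathcal Q_m(\tau,x)$ is non-degenerate and $(\Sigma,M)$ is not a closed surface with one puncture, then $x$ is regular.
\end{enumerate}
\end{theorem}

\subsection{Sufficiency of regularity}

We first reduce to a convenient triangulation.

\begin{lemma}\label{three}
If $\Sigma$ is closed and $g\ge1$, then $\tau$ is joined by flips, through triangulations without self-folded triangles, to one in which all valences are at least $3$.
\end{lemma}

\begin{proof}
Let $\val(p)=2$. The two triangles at $p$ form a digon with corners $q,r\neq p$ and sides $i,j$. We have $i\neq j$ because $\Sigma$ is not a sphere. Flipping $i$ raises $\val(p)$ and lowers valences only at $q$ and $r$.

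If $q=r$, then $\val(q)\ge5$, and it stays at least $3$ after the flip. If $q\ne r$, both valences are at least $3$, and if both are at least $4$ they stay at least $3$.

Suppose finally that $q\ne r$ and $\val(q)=3$. The third triangle at $q$ has sides $i$, $j$ and a loop $l$ at $r$. Counting corners in the digon and on both sides of $l$ gives $\val(r)\ge6$. Flipping $l$ leads to the previous case. In every case the number of punctures of valence $2$ drops.
\end{proof}

By Theorem \ref{flip}, Lemmas \ref{close} and \ref{three}, and the facts in \S\ref{facts}, we may assume for the rest of this subsection that \emph{$\Sigma$ is closed, all valences are at least $3$, and $x$ is regular}. In applying Lemma \ref{close}, we enlarge $K$ if necessary so that $x$ has a regular extension. We use the notation of \S\ref{closed}.

Call a path of $\hQ$ \emph{separated} if its lift contains two vertices with disjoint supports.

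\begin{lemma}\label{split}
Every separated path lies in $J$.
\end{lemma}

\begin{proof}
We show that a separated path is congruent modulo $J$ to a finite combination of separated paths whose weight is larger by $\varepsilon$. Iterating proves the lemma, because $J$ is closed.

Take a shortest subpath of the lift whose endpoints $v,w$ have disjoint supports. All supports have at least two points, so the subpath has length at least $2$. Each intermediate support meets both $\supp v$ and $\supp w$.

The first arrow therefore brings a particle to a new point $p\in\supp w$, and $\supp v$ is the side opposite to $p$ in the triangle of that arrow. Likewise, the last arrow empties a point $q\in\supp v$, and $\supp w$ is the side opposite to $q$ in its triangle. The two triangles are thus $pqr$ and $pqr'$, with
\[
\supp v=\{q,r\},\qquad\supp w=\{p,r'\},\qquad r\ne r'.
\]
Each intermediate support contains one of the edges $pq$, $pr$, $qr'$. So the subpath lies in the hexagon $H$ formed by the four triangles that contain one of these edges.

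By Lemmas \ref{traffic}(2) and \ref{rewrite}, the subpath is congruent to a combination of paths from $v$ to $T_sw$, with $s$ a corner of $H$ and with weight larger by $\varepsilon$. We check that $v$ and $T_sw$ have disjoint supports.

For $s=p$, the points $r,q,r'$ are consecutive neighbours of $p$, and $T_p$ shifts the neighbours by at least $3$. So $T_pr'\notin\{q,r\}$. For $s=q$, the same argument applies to the consecutive neighbours $r,p,r'$ of $q$. Any other corner $s$ lies on at most two triangles of $H$. Then $s$ is the only common corner of $H$ and $T_sH$, and it does not belong to both $\supp v$ and $\supp w$.
\end{proof}

\begin{lemma}\label{nilp}
For every edge $pq$, we have $t_c^EL_c^k\in J$ whenever $E\ge0$, $k\ge1$ and $E+k\ge m$.
\end{lemma}

\begin{proof}
We compute modulo $J$ and write $x_c=x_{p,c}$.

First we show that $UL_c=L_{c-1}U$ and $DL_c=L_{c+1}D$. Apply Lemma \ref{rewrite} to \eqref{comm}, in a fan $H$ of triangles at $p$. The error terms run from $v$ to $T_sw$, where $s$ is a neighbour of $p$ and $\supp v\cap\supp w=\{p\}$. Since $\val(s)\ge3$, two distinct edges at $s$ separate $p$ from $T_sp$. So $s$ is the only point that is equal or adjacent to both $p$ and $T_sp$. The supports of $v$ and $T_sw$ could thus only meet in $s$, which is impossible because $s\notin\supp v\cap\supp w$. The error terms vanish by Lemma \ref{split}.

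Let $L'_c$ be the ring around $q$ based at $v_c$. The lift of $L'_cL_c$ starts on $pq$ and ends on the edge joining $q'=T_pq$ to $T_{q'}p$. The point $q$ is neither equal nor adjacent to $q'$, and $T_{q'}p\neq p$. So the two edges are disjoint, and $L'_cL_c=0$.

Let $t_c^+=UD$ be the other bigon at $v_c$. In the triangle containing the arrows $U$, the vertex $v_c$ meets four arrows. Read from $t_c$ to $t_c^+$, the faces at $v_c$ on that side are $t_c$, a black triangle, a white triangle, a black triangle and $t_c^+$. The two middle arrows lie on $L'_c$ and $L_c$. Combining the relations of the four arrows gives
\[
t_c^+-t_c=x_cL_c-x_{q,m-c}L'_c,\qquad\text{where } t_1=0 \text{ and } t_{m-1}^+=0 .
\]

Let $B$ be the algebra generated by the idempotents at $v_1,\dots,v_{m-1}$, the arrows $U,D$ between these vertices, and $\ell=\sum_cL_c$. The element $\ell$ is central in $B$. Let $\overline B$ be the quotient of $B$ by the annihilator of $\ell$. Since $L'_cL_c=0$, in $\overline B$ we have $t_c^+=t_c+x_c\ell$ at $v_c$. We claim that, at $v_c$ in $\overline B$,
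\begin{equation}\label{forms}
\prod_{i=1}^{c}\bigl(t_c-(x_i+\dots+x_{c-1})\ell\bigr)=0,\qquad
\prod_{j=c}^{m-1}\bigl(t_c+(x_c+\dots+x_j)\ell\bigr)=0 .
\end{equation}
For $c=1$ the first identity says $t_1=0$. To pass from $c$ to $c+1$, substitute $t_c=t_c^+-x_c\ell$, multiply by $D$ on the left and by $U$ on the right, and use $D\,f(t_c^+,\ell)\,U=f(t_{c+1},\ell)\,t_{c+1}$ for polynomials $f$. The second identity follows in the same way by descending induction from $t^+_{m-1}=0$.

The left sides of \eqref{forms} are binary forms of degrees $c$ and $m-c$ in the commuting elements $t_c,\ell$. A common factor would give $x_i+\dots+x_j=0$ for some $i\le c\le j$. So the forms are coprime. Their Sylvester matrix is then invertible, and the ideal they generate contains all forms of degree at least $m-1$. Hence $t_c^E\ell^{k-1}=0$ in $\overline B$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
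We show that $(\hQ,\hS)$, graded by $\deg$, is $(m-1)$-rigid. Let $\gamma$ be a cycle with $\deg\gamma\notin\{z,\dots,z^{m-1}\}$, and apply Lemma \ref{cycles}. Case (2) is excluded by the degree. In case (3) we must have $E+k\ge m$, so $t_c^EL_c^k\in J$ by Lemma \ref{nilp}. In case (1) the resulting path is $0$.

By Lemma \ref{rewrite}, $\gamma$ is therefore congruent modulo $N(\hS)$ to a finite combination of cycles of conjugate degree and of weight $\wt\gamma+\varepsilon$. Iterating shows that $\gamma$ is null.

If $g\ge1$, then $z$ has infinite order. If $g=0$, its order is $e=(m-1)|P|-2m$. This is at least $2(m-1)$ when $m\ge3$ and $|P|\ge5$, and when $m=2$ and $|P|\ge6$. Theorem \ref{criterion} now applies.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}(1)]
Let $\gamma$ be a path, lifted to run from $v$ to $w$ with flow $F$. If the supports are disjoint, or if $F$ takes a value at least $m$, then Lemma \ref{traffic} makes $\gamma$ equivalent to a path through a marked point.

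Otherwise choose $p\in\supp v\cap\supp w$, and number its neighbours so that
\[
\supp v\subseteq\{p,q_0,q_1\},\qquad \supp w\subseteq\{p,q_j,q_{j+1}\}.
\]
If $j\le-2$, Lemma \ref{traffic}(3) applies.

Suppose that $j>(m+1)\val(p)$, and let $L$ be the ring around $p$ based at $v$. The flow of $L^{m+1}$ is at most $v((p,y))$ and vanishes after $q_j$, while $F(y)\ge v((p,y))$ before $q_j$. By Lemma \ref{flow}, $\gamma$ is equivalent to a path having $L^{m+1}$ as a factor. That path contains the $m$-th power of a ring based on an edge, so it lies in $J$ by Lemma \ref{nilp}.

Up to deck transformations, only finitely many triples $(v,w,F)$ remain. Choose one path for each, and let $V$ be their span. By Lemma \ref{rewrite}, every path $\gamma$ is congruent modulo $J+V$ to a finite combination of paths of weight $\wt\gamma+\varepsilon$. Iterating, $V$ maps onto the quotient of the Jacobian algebra by any power of the arrow ideal. Since $J$ is closed, the Jacobian algebra has dimension at most $\dim V$.
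\end{proof}

\subsection{Necessity of regularity, and failure of rigidity}

Now let $(\Sigma,M)$, $\tau$ and $x$ be arbitrary. Fix a lifted puncture $p$, of valence $\nu\ge2$, and write $x_c=x_{p,c}$. Call $v(p)$ the \emph{level} of a lifted vertex $v$. For $1\le i\le j\le m-1$, let $C_{i,j}$ be the quotient by $T_p$ of the full subquiver on the vertices of levels $i,\dots,j$. It is a finite quiver that maps to $\hQ(\tau)$.

Put $\theta(v)=\sum_l l\,v(q_l)/\bigl(\nu(m-v(p))\bigr)$. For an arrow $\alpha\colon v\to v'$ of $C_{i,j}$, put $\rho(\alpha)=\theta(v')-\theta(v)$, and add $1/2$ if $\alpha$ changes the level. We shall use the following observations.
\begin{itemize}
\item An arrow that preserves the level increases $\theta$, and any other arrow changes $\theta$ by at most $1/(2\nu)$. Hence $\rho>0$.
\item Each face has exactly two arrows that change the level. Faces and rings around $p$ have $\rho=1$.
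\item An arrow within level $c$ has its white face in levels $c-1,c$ and its black face in levels $c,c+1$.
\item If $\alpha$ has an endpoint in $C_{i,j}$ and lies on a ring $L$ around a spectator $q\ne p$, then the lift of $\partial_\alpha L$ leaves $C_{i,j}$. Indeed, since $\val(q)\ge2$, it meets an edge at $q$ that does not contain $p$.
\end{itemize}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $x_i+\dots+x_j=0$. Put $y_c=x_i+\dots+x_c$, so that $y_{i-1}=y_j=0$. Let $N$ be a common denominator of the values of $\rho$. Place a copy of $K[[\xi^{1/N}]]$ at each vertex of $C_{i,j}$. Let an arrow $\alpha$ act by $y_c\xi^{\rho(\alpha)}$ if it raises the level from $c$ to $c+1$, and by $\xi^{\rho(\alpha)}$ otherwise. Summing over the fibres of $C_{i,j}\to\hQ(\tau)$ gives a continuous representation of the complete path algebra of $\hQ(\tau)$.

We check the relations on each lift $\alpha$ of an arrow. If $\alpha$ changes the level, its two face terms act equally and its ring term acts by $0$. If $\alpha$ lies within level $c$, then $\partial_\alpha\hS$ acts by $(y_{c-1}-y_c+x_c)\xi^{1-\rho(\alpha)}=0$. So the representation is a module over the Jacobian algebra. The ring $L_{p,i}$ has the eigenvalue $\xi$ on it, so it is not nilpotent. The Jacobian algebra is therefore infinite-dimensional. This completes (1).

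For (3) we may assume $P\neq\emptyset$, and we use two known results. First, if $g+|M|\ge3$ and the surface is not closed with one puncture, then the Fock--Goncharov quiver has a cluster Donaldson--Thomas transformation, that is, a reddening sequence \cite[Theorem 1.3]{GS}. Second, over an uncountable field, a non-degenerate potential on a quiver with a reddening sequence has a finite-dimensional Jacobian algebra (\cite{BDP}; see \cite[Section 5]{Ke}). All surfaces in (3) with $P\ne\emptyset$ satisfy $g+|M|\ge3$. So (3) follows from (1) after extending $K$.
\end{proof}

\begin{remark}
The exception in Theorem \ref{main}(3) cannot be dropped in general. For $m=2$ and a closed surface with one puncture, the potential with $x=0$ is compatible with all flips \cite{GLM}, and hence non-degenerate.
\end{remark}

We end by showing that rigidity could not have been used in place of Theorem \ref{criterion}.

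\begin{proposition}\label{nonrigid}
If $m\ge3$ and some puncture has valence $\nu\ge3$, then $\mathcal Q_m(\tau,x)$ is not rigid for any $x$.
\end{proposition}

\begin{proof}
Let $C=C_{1,m-1}$ for that puncture $p$. A cycle of $C$ with $2a$ level-changing arrows has $\rho\ge a(1-1/\nu)$. So a cycle with $\rho=1$ is either a ring, or has exactly two level-changing arrows, joining some levels $c$ and $c+1$.

Since $m\geq3$, we can choose $(\lambda_c)\ne0$ with $\sum_c x_c\lambda_c=0$. Put $y_c=\sum_{i\le c}x_i\lambda_i$. Give the ring of level $c$ the value $\lambda_c$, the cycles of the second kind the value $y_c$, and all other cycles the value $0$. For a cycle of $\hQ(\tau)$, let $\varphi$ be the sum of the values of its closed lifts in $C$. This is a continuous functional on potentials, and $\varphi(L_{p,c})=\lambda_c$.

To compute $\varphi(u\,\partial_\alpha\hS)$, sum over the pairs of parallel lifts of $u$ and $\alpha$ in $C$. If $\alpha$ changes the level, the two face terms cancel and the ring term leaves $C$. If $\alpha$ lies within level $c$, only the case $\rho(u)=\rho(\alpha)$ contributes. At least one face of $\alpha$ lies in $C$, and its complement forms with $u$ a cycle with $\rho=1$. This complement already changes the level twice, so $u$ stays in level $c$, and $u=\alpha$. The contribution is then $y_{c-1}-y_c+x_c\lambda_c=0$.

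Thus $\varphi$ vanishes on $N(\hS)$, and some ring is not null. Adding a trivial summand preserves rigidity, so the reduced part is not rigid either.
\end{proof}

\end{document}
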